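\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cx{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand\upd{\textup{d}}
\newcommand\upe{\textup{e}}
\newcommand\upi{\textup{i}}
\newcommand\veL{\mathbf{L}}
\newcommand\veG{\mathbf{G}}
\newcommand\veW{\mathbf{W}}
\newcommand\veX{\mathbf{X}}
\newcommand\vef{\mathbf{f}}
\newcommand\veg{\mathbf{g}}
\newcommand\veu{\mathbf{u}}
\newcommand\vev{\mathbf{v}}
\newcommand\vew{\mathbf{w}}
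\newcommand\vez{\mathbf{0}}
\newcommand\veo{\mathbf{1}}
\newcommand\vphi{\bm{\varphi}}
\newcommand\vpsi{\bm{\psi}}
\newcommand\vPhi{\bm{\Phi}}
\newcommand\caC{\mathcal{C}}
\newcommand\caE{\mathcal{E}}
\newcommand\caM{\mathcal{M}}
\newcommand\caP{\mathcal{P}}
\newcommand\caR{\mathcal{R}}
\newcommand\caS{\mathcal{S}}
\newcommand\caT{\mathcal{T}}
\newcommand\caU{\mathcal{U}}
\newcommand\caX{\mathcal{X}}
\newcommand\caY{\mathcal{Y}}
\newcommand\cbQ{\bm{\mathcal{Q}}}

\title[Periodic cooperative operators with arbitrary coupling]{Generalized principal eigenpairs of space-time periodic cooperative parabolic operators with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Girardin and Mazari-Fouquer characterized the generalized principal eigenvalue $\lambda_1$ of a fully coupled, space-time periodic, cooperative parabolic operator in $\R^n$. We remove the full coupling assumption and sharpen the conclusion. We compute $\lambda_1$ by a min--max--min formula over chains of irreducible blocks, which disproves a formula that they conjectured. We describe all nonnegative eigenfunctions; in the fully coupled case, the generalized principal eigenfunction is unique, which answers a question that they left open. Finally, we identify an integer $\nu$, determined by the coupling graph and the effective drifts of the blocks, such that solutions with compactly supported data behave like $t^{(\nu-n)/2-1}\upe^{-\lambda_1t}$ times an eigenfunction. For $n\geq3$, the supremum defining $\lambda_1$ is attained if and only if $n>\nu$. We also settle the attainment problem for $n\leq2$.
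\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In an unbounded periodic habitat, the local fate of a small structured population is measured by a generalized principal eigenvalue. The existing theory assumes that every type of individual eventually produces every other type. Here we allow any cooperative coupling, and we determine the eigenvalue, the nonnegative eigenfunctions and the exact local growth of solutions.

The rest of this section presents the setting, the known results and our theorems. The tools are gathered in Section 2 and the theorems are proved in Section 3.

\subsection{Scope of the paper}
Let $n,N\geq1$. We study operators acting on functions $\veu:\R\times\R^n\to\R^N$ by
\[
\cbQ\veu=\diag(\caP_i)\veu-\veL\veu,\qquad \caP_i=\partial_t-\nabla\cdot(A_i\nabla)+q_i\cdot\nabla,\qquad\veL=(l_{i,j}),
\]
under the following hypotheses.
\begin{enumerate}[label=$(\mathsf{H}_{\arabic*})$]
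\item The matrices $A_i(t,x)$ are symmetric and uniformly positive definite.
\item For $i\neq j$, $l_{i,j}(t,x)\geq0$.
\item The functions $A_i$, $\nabla_xA_i$, $q_i$, $\veL$ are H\"older-continuous and periodic in each of the variables $t,x_1,\dots,x_n$.
\end{enumerate}
Draw an arrow $j\to i$ when $i\neq j$ and $l_{i,j}\not\equiv0$. The operator is \textit{fully coupled} if the resulting graph is strongly connected. Our setting is that of Girardin and Mazari-Fouquer \cite{GM}, except that we do not assume full coupling.

\subsection{Motivations}
Irreversible mutations, cell differentiation and post-reproductive age classes all lead to graphs that are not strongly connected. In a bounded domain, the spectrum of such a system is the union of the spectra of its irreducible blocks. In the whole space a further mechanism appears: a lineage can be carried away while it is of one type, change type, and be carried back. The population can then grow locally although each type, left alone, is washed out. Our results quantify this mechanism.

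\subsection{Notations}
After rescaling the variables and multiplying $\cbQ$ by a positive constant, all periods are equal to $1$. \textit{Periodic} means periodic in all variables. The set $\N$ contains $0$, $B_R$ is the ball of radius $R$ centered at the origin, and $\upe_\zeta(x)=\upe^{\zeta\cdot x}$ for $\zeta\in\Cx^n$. The letters $c,C$ denote positive constants that may change from line to line.

Inequalities between vectors are componentwise, and $\veo=(1,\dots,1)$. A function is \textit{positive} if all its components are positive everywhere. An operator is \textit{strongly positive} if it maps nonnegative nonzero functions to positive ones. A \textit{$\lambda$-super-solution} is a nonnegative, time periodic function $\veu\in\caC^{1,2}(\R\times\R^n,\R^N)$ with $\cbQ\veu\geq\lambda\veu$. The cone of those that satisfy $\cbQ\veu=\lambda\veu$ is denoted $\caE_\lambda$.

The strongly connected components of the graph are called \textit{classes} and are denoted by the letters $k,h$. We write $k\prec h$ if $k\neq h$ and a path leads from $k$ to $h$. A class is \textit{initial} if it is minimal for this partial order. A \textit{chain} is a nonempty, totally ordered set of classes. The block of a vector $\veu$ indexed by the class $k$ is denoted $\veu^k$, and is identified with its extension by zero when needed. The corresponding diagonal block $\cbQ_k$ of $\cbQ$ is fully coupled.

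\subsection{Generalized principal eigenvalues of fully coupled operators}\label{sec:known}
Extending the scalar work of Nadin \cite{Nadin}, Girardin and Mazari-Fouquer studied
\begin{align*}
\lambda_1&=\sup\{\lambda\in\R\ |\ \text{there is a positive $\lambda$-super-solution}\},\\
\lambda_1'&=\inf\{\lambda\in\R\ |\ \cbQ\veu\leq\lambda\veu\text{ for a positive, time periodic }\veu\in\mathcal{W}^{1,\infty}\cap\caC^{1,2}\}.
\end{align*}
For $z\in\R^n$, let $\Lambda_k(z)$ be the periodic principal eigenvalue of $\upe_{-z}\cbQ_k\upe_z$. Let $\vphi_{k,z}$ be its positive periodic eigenfunction, normalized so that its first component equals $1$ at $(0,0)$. We will use the following facts \cite[Theorem 1.1 and Corollary 3.6]{GM}: the function $\Lambda_k$ is strictly concave, it has a unique maximum point $z_k^\star$, and
\begin{equation}\label{eq:GM}
\lambda_1(\cbQ_k)=\max_{z\in\R^n}\Lambda_k(z),\qquad\lambda_1'(\cbQ_k)=\Lambda_k(0).
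\end{equation}
In particular, $\Lambda_k(z)\to-\infty$ as $|z|\to\infty$.

Two problems are left open in \cite{GM}. The first, stated after Theorem 1.1 there, is whether a fully coupled operator can have positive eigenfunctions for $\lambda_1$ other than the multiples of $\upe_{z_k^\star}\vphi_{k,z_k^\star}$. The second is the value of $\lambda_1$ when there are several classes. It is conjectured in \cite[Subsection 1.6]{GM} that $\lambda_1=\min_k\lambda_1(\cbQ_k)$.

\subsection{Results}

\subsubsection{Characterization of the generalized principal eigenvalues}
For a chain $\Gamma$, let
\[
\lambda(\Gamma)=\max_{z\in\R^n}\min_{k\in\Gamma}\Lambda_k(z).
\]
By strict concavity, the maximum is attained at a single point $z_\Gamma$.

\begin{thm}\label{thm:formula}
The generalized principal eigenvalues of $\cbQ$ are
\[
\lambda_1=\min_{\Gamma\textup{ chain}}\ \max_{z\in\R^n}\ \min_{k\in\Gamma}\Lambda_k(z),\qquad\lambda_1'=\max_{k\textup{ initial}}\Lambda_k(0).
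\]
The outer minimum is attained by a chain of at most $n+1$ classes.
\end{thm}

With one class, this is \eqref{eq:GM}. Remark \ref{rem:counter} shows that the conjecture of \cite{GM} fails already for two equations with constant coefficients. Remark \ref{rem:sharp} shows that $n+1$ is optimal.

\subsubsection{Classification of the nonnegative eigenfunctions}
For a class $k$ and $\lambda\in\R$, consider the bounded Borel set
\[
Z_k(\lambda)=\{z\in\R^n\ |\ \Lambda_k(z)=\lambda\ \text{ and }\ \Lambda_h(z)>\lambda\text{ for all }h\succ k\}.
\]
For $z\in Z_k(\lambda)$, there is a unique periodic function $\vPhi_{k,z}$ that is positive on the classes $h\succeq k$, vanishes on the others, and satisfies $\upe_z\vPhi_{k,z}\in\caE_\lambda$ and $\int_{[0,1]^n}\veo\cdot\vPhi_{k,z}(0,x)\upd x=1$ (see Lemma \ref{lem:extension}).

\begin{thm}\label{thm:representation}
For every $\lambda\in\R$, the formula
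\begin{equation}\label{eq:representation}
\veu(t,x)=\sum_k\int_{Z_k(\lambda)}\upe^{z\cdot x}\vPhi_{k,z}(t,x)\,\upd\mu_k(z)
\end{equation}
defines a bijection between the families $(\mu_k)$ of finite nonnegative Borel measures on the sets $Z_k(\lambda)$ and the cone $\caE_\lambda$.

In particular, $\caE_\lambda$ contains a positive function if and only if $Z_k(\lambda)\neq\emptyset$ for every initial class $k$.
\end{thm}

\subsubsection{Long-time behavior}
The next results involve a finer invariant than $\lambda_1$.

\begin{defi}
A class $k$ of a chain $\Gamma$ is \textit{active} if $\Lambda_k(z_\Gamma)=\lambda(\Gamma)$. Let $\Gamma^\circ$ be the set of active classes and
\[
K_\Gamma=\Big\{y\in[0,\infty)^{\Gamma^\circ}\ \Big|\ \sum_{k\in\Gamma^\circ}y_k\nabla\Lambda_k(z_\Gamma)=0\Big\},\qquad\nu(\Gamma)=\#\Gamma^\circ+\dim K_\Gamma,
\]
where the dimension of a cone is that of its span. A chain is \textit{critical} if it minimizes $\lambda(\Gamma)$. The \textit{index} $\nu$ of $\cbQ$ is the maximum of $\nu(\Gamma)$ over the critical chains.
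\end{defi}

The vector $\nabla\Lambda_k(z_\Gamma)$ is the effective drift of the class $k$ after conjugation by $\upe_{z_\Gamma}$. Thus $K_\Gamma$ lists the ways of sharing time among the active classes that produce no net displacement. One has $2\leq\nu\leq2N$ (see Lemma \ref{lem:chains}), and $\nu=2$ under full coupling.

\begin{thm}\label{thm:asymptotics}
Let $\vef:\R^n\to\R^N$ be continuous, nonnegative and compactly supported, with $\vef^k\not\equiv\vez$ for every initial class $k$. Let $\veu$ be the solution of $\cbQ\veu=\vez$, $\veu(0,\cdot)=\vef$, that is bounded on bounded time intervals. Then there exists $\veu_\infty\in\caE_{\lambda_1}\setminus\{\vez\}$ such that, locally uniformly in $x$,
\[
t^{1+\frac{n-\nu}{2}}\,\upe^{\lambda_1t}\,\veu(t,x)-\veu_\infty(t,x)\to\vez\quad\text{as }t\to+\infty.
\]
\end{thm}

\subsubsection{Attainment of the max--min}
By definition,
\begin{equation}\label{eq:maxmin}
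\lambda_1=\sup_{\veu}\ \min_{i}\ \inf_{\R\times\R^n}\frac{(\cbQ\veu)_i}{u_i},
\end{equation}
where $\veu$ is positive, time periodic and of class $\caC^{1,2}$. The maximizers are the positive $\lambda_1$-super-solutions. Under full coupling they always exist, by \eqref{eq:GM}. In general, the index acts as a critical dimension.

\begin{thm}\label{thm:attainment}
If $n\geq3$, the supremum in \eqref{eq:maxmin} is attained if and only if $n>\nu$.

If $n\leq2$, it is attained if and only if every critical chain has exactly one active class and this class is initial.
\end{thm}

\subsubsection{The fully coupled case}
The theorems above also strengthen \cite[Theorem 1.1]{GM} under its own hypotheses. The first item below answers the uniqueness question.

\begin{cor}\label{cor:full}
Assume that $\cbQ$ is fully coupled, with single class $k$, and let $\veu^\star=\upe_{z_k^\star}\vphi_{k,z_k^\star}$.
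\begin{enumerate}
\item Every element of $\caE_{\lambda_1}$ is a multiple of $\veu^\star$.
\item In Theorem \ref{thm:asymptotics}, $t^{n/2}\upe^{\lambda_1t}\veu-\kappa\veu^\star\to\vez$ for some $\kappa>0$.
\item The maximizer in \eqref{eq:maxmin} is unique up to a constant factor if and only if $n\leq2$.
\end{enumerate}
\end{cor}

\subsection{Relation with earlier work}
For scalar periodic operators, the representation of positive solutions by exponentials is due to Agmon \cite{Agmon} in the elliptic case and to Pinchover \cite{Pinchover} in the parabolic case. The dichotomy between $n\leq2$ and $n\geq3$ for scalar elliptic operators is due to Pinsky \cite{Pinsky}, and sharp scalar heat kernel asymptotics can be found in \cite{HKN}. Our treatment of a single class follows known methods: the extreme point argument of \cite{Agmon,Pinchover}, and the spectral approach of Nagaev and Guivarc'h to local limit theorems \cite{HH}. The recent whole-space theory of Vo and Xin \cite{VX} for periodic nonlocal systems assumes irreducibility, like \cite{GM}.

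It is known that one-way coupling can speed up a system. We refer to Weinberger, Lewis and Li \cite{WLL} for anomalous spreading, and to Biggins \cite{Biggins} for the speed of reducible branching random walks on the line, which is expressed through ordered pairs of classes. Holzer and Scheel \cite{HS} showed that pointwise growth rates of constant coefficient systems on the line can depend discontinuously on parameters. These works are the closest precedents for Theorem \ref{thm:formula} and for the mechanism of Remark \ref{rem:counter}.

Without space variable, Theorem \ref{thm:representation} corresponds to the Frobenius--Victory theorem on nonnegative matrices \cite{Schneider}. Likewise, setting formally $n=0$ gives $\nu(\Gamma)=2\#\Gamma^\circ$, and the factor $t^{\nu/2-1}$ is the one given by Rothblum's index theorem \cite{Rothblum}; see \cite{CV} for absorbed Markov chains. As far as we know, the index $\nu$ and its role in Theorems \ref{thm:asymptotics} and \ref{thm:attainment} have not appeared before.

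\section{Preliminaries}

\subsection{Fundamental matrix and maximum principle}\label{sec:kernel}
The operator $\cbQ$ has a fundamental matrix $\veG(t,x;s,y)$, continuous for $t>s$, such that
\begin{equation}\label{eq:gauss}
|\veG(t,x;s,y)|\leq C(t-s)^{-n/2}\upe^{-c|x-y|^2/(t-s)}
\end{equation}
when $t-s$ is bounded \cite[Chapter 9]{Friedman}. If $\vef$ is continuous with at most exponential growth, then $\caU(t)\vef=\int\veG(t,\cdot\,;0,y)\vef(y)\upd y$ is the unique solution of the Cauchy problem with at most exponential growth. We set $\caU=\caU(1)$, so that $\caU(p+t)=\caU(t)\caU^p$ for $p\in\N$.

The maximum principle for cooperative systems \cite[Chapter 3]{PW} applies, in its Phragm\'en--Lindel\"of form, to super-solutions that are bounded below in a time strip. Hence $\veG\geq\vez$. Comparing a $\lambda$-super-solution $\vev$ with the solutions issued from its compactly supported truncations gives
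\begin{equation}\label{eq:comparison}
\vev(t,x)\geq\upe^{\lambda(t-s)}\int_{\R^n}\veG(t,x;s,y)\vev(s,y)\upd y.
\end{equation}
In particular, $\vev(0,\cdot)\geq\upe^{\lambda}\caU\vev(0,\cdot)$.

Let $g_i>0$ be the fundamental solution of $\caP_i-l_{i,i}$. Duhamel's formula gives $G_{i,i}\geq g_i$ and, for $i\neq j$,
\[
G_{i,j}(t,x;s,y)\geq\int_s^t\int_{\R^n}g_i(t,x;r,\xi)\,l_{i,j}(r,\xi)\,g_j(r,\xi;s,y)\,\upd\xi\,\upd r.
\]
Thus $G_{i,j}>0$ if $j\to i$ and $t-s\geq1$. By composition, $G_{i,j}>0$ if a path leads from $j$ to $i$ and $t-s\geq N$. If $i\neq j$ and there is no such path, $G_{i,j}\equiv0$ by uniqueness.

Consequently, the block $\caU_{h,k}$ of $\caU$ vanishes unless $k\preceq h$, and $\caU_k=\caU_{k,k}$ is the period map of $\cbQ_k$. Moreover, by \eqref{eq:comparison}, a $\lambda$-super-solution that is not identically zero on a class $k$ is positive on every class $h\succeq k$.

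\subsection{Harnack inequality}
We only need the following form of \cite[Proposition 2.4]{GM}, in which the constant may depend on the operator.

\begin{prop}\label{prop:harnack}
Assume that $\cbQ$ is fully coupled. For $\lambda\in\R$ and $R>0$, there is $C>0$ such that
\[
\max_i\max_{\R\times\overline{B_R}}u_i\leq C\min_i\min_{\R\times\overline{B_R}}u_i\quad\text{for all }\veu\in\caE_\lambda.
\]
\end{prop}
\begin{proof}
Take $t\in[N+1,N+2]$ in \eqref{eq:comparison} and integrate over $s\in[0,1]$. All entries of $\veG$ are then positive, so the minimum is at least $c\|\veu\|_{\mathcal{L}^1((0,1)\times B_{R+1})}$. This norm controls the maximum, by time periodicity and interior parabolic estimates.
\end{proof}

\subsection{Complex exponential weights}
Let $\caX=\caC(\R^n/\Z^n,\Cx^N)$. For $\zeta\in\Cx^n$, define $\caM(\zeta)=\upe_{-\zeta}\,\caU\,\upe_\zeta$ on $\caX$. By \eqref{eq:gauss}, this is an integral operator on the torus whose kernel is continuous and entire in $\zeta$. In particular, it is compact. Its blocks are denoted $\caM_{h,k}(\zeta)$, with $\caM_k=\caM_{k,k}$.

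For real $z$, the blocks have nonnegative kernels, $\caM_k(z)^p$ is strongly positive for $p\geq N$, and $\caM_{h,k}(z)\neq0$ if an arrow goes from $k$ to $h$. The function $\vphi_{k,z}(0,\cdot)$ is an eigenfunction of $\caM_k(z)$ with eigenvalue $\upe^{-\Lambda_k(z)}$.

\begin{prop}\label{prop:spectral}
Fix a class $k$ and $z\in\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\Lambda_k$ extends holomorphically to a complex neighborhood of $z$. In this neighborhood there is a holomorphic family of projectors $\Pi_k(\zeta)$ of rank one such that $\Pi_k(z)$ is strongly positive and
\[
\|\upe^{p\Lambda_k(\zeta)}\caM_k(\zeta)^p-\Pi_k(\zeta)\|\leq C\upe^{-cp}\quad\text{for all }p\in\N.
\]
\item The matrix $-D^2\Lambda_k(z)$ is positive definite.
\item There is $\eta_0>0$ such that, for $\eta\in\R^n$ with $|\eta|\leq\eta_0$, $\theta\in[-\pi,\pi]^n$ and $p\in\N$,
\[
\|\caM_k(z+\eta+\upi\theta)^p\|\leq C\upe^{-p(\Lambda_k(z+\eta)+c|\theta|^2)}.
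\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) Apply the Krein--Rutman theorem to $\caM_k(z)^N$. It shows that $\upe^{-\Lambda_k(z)}$ is an algebraically simple eigenvalue of $\caM_k(z)$, that its projector is strongly positive, and that the rest of the spectrum lies in a smaller disk. The claim follows from analytic perturbation theory \cite[Chapter VII]{Kato}.

(ii) Fix $\xi\in\R^n\setminus\{0\}$ and set $\vphi_\varepsilon=\Pi_k(z+\varepsilon\xi)\veo$ for small real $\varepsilon$. With products, quotients and logarithms taken componentwise, define
\[
\caS\vew=\upe^{N\Lambda_k(z)}\frac{\caU_k^N(\upe_z\vphi_0\vew)}{\upe_z\vphi_0},\qquad\vew_\varepsilon=\varepsilon(\xi\cdot x)\veo+\ln\frac{\vphi_\varepsilon}{\vphi_0}.
\]
The operator $\caS$ has a positive kernel with Gaussian tails, $\caS\veo=\veo$, and
\[
\ln\caS(\upe^{\vew_\varepsilon})=\vew_\varepsilon-N\big(\Lambda_k(z+\varepsilon\xi)-\Lambda_k(z)\big)\veo.
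\]
Differentiating twice at $\varepsilon=0$, with dots denoting derivatives there,
\[
\big(\caS\ddot{\vew}-\ddot{\vew}\big)+\big(\caS(\dot{\vew}^2)-(\caS\dot{\vew})^2\big)=-N\big(\xi\cdot D^2\Lambda_k(z)\xi\big)\veo.
\]
Evaluate this at a point and a component where the periodic function $\ddot{\vew}$ is minimal. The first term is nonnegative. The second is a variance, and it is positive because $\dot{\vew}$, the sum of $(\xi\cdot x)\veo$ and a periodic function, is not constant.

(iii) For small $\eta$ and $|\theta|\leq\theta_0$ with $\theta_0$ small, Taylor's formula and (ii) give $\operatorname{Re}\Lambda_k(z+\eta+\upi\theta)\geq\Lambda_k(z+\eta)+c|\theta|^2$. The bound then follows from (i).

Now let $\theta\in[-\pi,\pi]^n\setminus\{0\}$. Suppose that $\caM_k(z+\upi\theta)$ has an eigenvalue of modulus at least $\upe^{-\Lambda_k(z)}$, with eigenfunction $\vpsi$. With componentwise moduli,
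\[
\upe^{-N\Lambda_k(z)}|\vpsi|\leq|\caM_k(z+\upi\theta)^N\vpsi|\leq\caM_k(z)^N|\vpsi|.
\]
The strongly positive operator $\Pi_k(z)$ annihilates the difference of the outer terms, so both inequalities are equalities. Hence $|\vpsi|$ is positive and, by the equality case of the triangle inequality, $\upe^{\upi\theta\cdot y}\psi_j(y)$ has a constant argument on $\R^n$. As $\vpsi$ is periodic, $\theta\in2\pi\Z^n$, a contradiction.

By compactness and upper semicontinuity of the spectrum, there is $\rho<\upe^{-\Lambda_k(z)}$ such that $\caM_k(z+\eta+\upi\theta)$ has spectral radius less than $\rho$ for all small $\eta$ and all $\theta\in[-\pi,\pi]^n$ with $|\theta|\geq\theta_0$. Integrating the resolvent on the circle of radius $\rho$ bounds its $p$-th power by $C\rho^p$, uniformly. It remains to decrease $c$ and $\eta_0$.
\end{proof}

\subsection{Elementary properties of chains}
\begin{lem}\label{lem:chains}
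Let $\Gamma$ be a chain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $K_\Gamma\neq\{0\}$, and $\lambda(\Gamma')=\lambda(\Gamma)$ for a chain $\Gamma'\subset\Gamma$ with $\#\Gamma'\leq n+1$.
\item If $\Gamma$ is critical, any chain $\Gamma'\supset\Gamma$ is critical, with $z_{\Gamma'}=z_\Gamma$ and $\nu(\Gamma')\geq\nu(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The origin lies in the convex hull of $\{\nabla\Lambda_k(z_\Gamma)\}_{k\in\Gamma^\circ}$, since otherwise a separating direction would increase $\min_{k\in\Gamma}\Lambda_k$. By Carath\'eodory's theorem, it is a convex combination of at most $n+1$ of these vectors, indexed by a set $\Gamma'$. The same combination of the functions $\Lambda_k$ is concave with a critical point at $z_\Gamma$, so it is bounded above by $\lambda(\Gamma)$. Hence $\lambda(\Gamma')\leq\lambda(\Gamma)$. The reverse inequality holds because $\Gamma'\subset\Gamma$.

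(ii) We have $\lambda(\Gamma')\leq\lambda(\Gamma)$, with equality by criticality. Then $z_{\Gamma'}$ maximizes $\min_{k\in\Gamma}\Lambda_k$, so $z_{\Gamma'}=z_\Gamma$. Therefore $\Gamma^\circ\subset(\Gamma')^\circ$ and $K_\Gamma$ embeds in $K_{\Gamma'}$.
\end{proof}

\section{Proofs}

\subsection{Long-time behavior: proof of Theorem \ref{thm:asymptotics}}
Let $\lambda_*=\min_\Gamma\lambda(\Gamma)$. We first prove the theorem with $\lambda_*$ in place of $\lambda_1$. The equality $\lambda_1=\lambda_*$ is deduced in Subsection \ref{sec:formula}.

For a chain $\Gamma=\{k_1\prec\dots\prec k_r\}$ and $\tau\in\N^\Gamma$, let $|\tau|=\sum_k\tau_k$ and, for $t\in[0,1]$,
\[
\veW_{\Gamma,\tau}(t,\cdot)=\caU(t)\,\caU_{k_r}^{\tau_{k_r}}\,\caU_{k_r,k_{r-1}}\cdots\caU_{k_2}^{\tau_{k_2}}\,\caU_{k_2,k_1}\,\caU_{k_1}^{\tau_{k_1}}\,\vef^{k_1}.
\]
Expanding the powers of the block triangular operator $\caU$ gives
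\begin{equation}\label{eq:expansion}
\veu(p+t,x)=\sum_\Gamma\ \sum_{|\tau|=p+1-\#\Gamma}\veW_{\Gamma,\tau}(t,x).
\end{equation}

The function $\hat{\vef}(\zeta)=\sum_{\gamma\in\Z^n}(\upe_{-\zeta}\vef)(\cdot+\gamma)$ belongs to $\caX$ and is entire in $\zeta$. For every $z'\in\R^n$,
\[
\vef=(2\pi)^{-n}\int_{[-\pi,\pi]^n}\upe_{z'+\upi\theta}\,\hat{\vef}(z'+\upi\theta)\,\upd\theta.
\]
Fix $R>0$ and let $\caY=\caC([0,1]\times\overline{B_R},\Cx^N)$. By \eqref{eq:gauss}, the operator $\caT(\zeta):\vphi\mapsto\caU(\cdot)(\upe_\zeta\vphi)$ is bounded from $\caX$ to $\caY$ and norm continuous in $\zeta$. Fubini's theorem yields, for every $z'\in\R^n$,
\begin{equation}\label{eq:inversion}
\veW_{\Gamma,\tau}=(2\pi)^{-n}\int_{[-\pi,\pi]^n}\veX_\tau(z'+\upi\theta)\,\upd\theta,
\end{equation}
where, all factors being evaluated at the same $\zeta$,
\[
\veX_\tau=\caT\,\caM_{k_r}^{\tau_{k_r}}\,\caM_{k_r,k_{r-1}}\cdots\caM_{k_2,k_1}\,\caM_{k_1}^{\tau_{k_1}}\,\hat{\vef}^{k_1}.
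\]

\subsubsection{Estimates for a single term}
Fix $\Gamma$ and write $z=z_\Gamma$, $\lambda=\lambda(\Gamma)$, $m=\#\Gamma^\circ$, $d=\dim K_\Gamma$. For $y\in\R^{\Gamma^\circ}=\R^m$, let
\[
Vy=\sum_{k\in\Gamma^\circ}y_k\nabla\Lambda_k(z),\qquad H_y=-\sum_{k\in\Gamma^\circ}y_kD^2\Lambda_k(z).
\]
By Proposition \ref{prop:spectral}(ii), $H_y$ is uniformly positive definite when $y$ ranges over probability vectors. Let $\mathfrak{g}_y$ be the centered Gaussian density on $\R^n$ with covariance $H_y$. We split $\tau=(\tau',\tau'')$ into its active and inactive coordinates.

\begin{lem}\label{lem:term}
Let $s=|\tau|\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With constants independent of $\tau$,
\[
s^{n/2}\upe^{\lambda s}\|\veW_{\Gamma,\tau}\|_{\caY}\leq C\exp\Big(-c|\tau''|-c\frac{|V\tau'|}{\sqrt s}\Big).
\]
\item Consider a sequence along which $\tau''$ is fixed, every coordinate of $\tau'$ tends to $+\infty$, $\tau'/s\to y$ and $V\tau'/\sqrt s\to b$. Then
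\[
s^{n/2}\upe^{\lambda s}\veW_{\Gamma,\tau}\to\mathfrak{g}_y(b)\,\veX^\infty_{\tau''}\quad\text{in }\caY.
\]
Here $\veX^\infty_{\tau''}$ is obtained from $\veX_\tau(z)$ by replacing $\caM_k(z)^{\tau_k}$ with $\Pi_k(z)$ if $k$ is active, and with $(\upe^\lambda\caM_k(z))^{\tau_k}$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $\eta_0$ so small that Proposition \ref{prop:spectral}(iii) applies to all $k\in\Gamma$, and that $\Lambda_k(z+\eta)\geq\lambda+c$ for inactive $k$ and $|\eta|\leq\eta_0$. Take $\eta=\eta_0s^{-1/2}V\tau'/|V\tau'|$, or $\eta=0$ if $V\tau'=0$. By Taylor's formula,
\begin{align*}
\sum_{k\in\Gamma}\tau_k\Lambda_k(z+\eta)&\geq\lambda s+c|\tau''|+\eta\cdot V\tau'-Cs|\eta|^2\\
&\geq\lambda s+c|\tau''|+\eta_0\frac{|V\tau'|}{\sqrt s}-C.
\end{align*}
Use \eqref{eq:inversion} with $z'=z+\eta$ and bound each power by Proposition \ref{prop:spectral}(iii). The other factors are bounded, and $\int\upe^{-cs|\theta|^2}\upd\theta\leq Cs^{-n/2}$. This proves (i).

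(ii) Use \eqref{eq:inversion} with $z'=z$ and $\theta=\xi/\sqrt s$. With $\zeta=z+\upi\xi/\sqrt s$,
\[
s^{n/2}\upe^{\lambda s}\veW_{\Gamma,\tau}=(2\pi)^{-n}\int_{\sqrt s[-\pi,\pi]^n}\upe^{\lambda s}\veX_\tau(\zeta)\,\upd\xi.
\]
The integrand has norm at most $C\upe^{-c|\xi|^2}$. For fixed $\xi$ and active $k$, Proposition \ref{prop:spectral}(i) gives
\[
(\upe^\lambda\caM_k(\zeta))^{\tau_k}=\upe^{-\tau_k(\Lambda_k(\zeta)-\lambda)}\big(\Pi_k(z)+o(1)\big).
\]
Moreover,
\[
\sum_{k\in\Gamma^\circ}\tau_k(\Lambda_k(\zeta)-\lambda)=\upi\xi\cdot\frac{V\tau'}{\sqrt s}+\frac12\xi\cdot H_{\tau'/s}\xi+O(s^{-1/2}).
\]
The remaining factors converge by continuity. So the integrand tends to $\upe^{-\upi\xi\cdot b-\frac12\xi\cdot H_y\xi}\,\veX^\infty_{\tau''}$, and we conclude by dominated convergence.
\end{proof}

\subsubsection{Summation along a chain}
Set $\caR_k=\Pi_k(z)$ if $k$ is active. Otherwise set $\caR_k=\sum_{p\in\N}(\upe^\lambda\caM_k(z))^p$; this series converges because $\Lambda_k(z)>\lambda$. In both cases, $\caR_k$ is strongly positive.

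\begin{prop}\label{prop:chain}
There is $\kappa_\Gamma\in(0,\infty)$ such that, in $\caY$, as $s\to\infty$,
\[
s^{1+\frac{n-m-d}{2}}\upe^{\lambda s}\sum_{|\tau|=s}\veW_{\Gamma,\tau}\to\kappa_\Gamma\,\caT(z)\caR_{k_r}\caM_{k_r,k_{r-1}}(z)\cdots\caM_{k_2,k_1}(z)\caR_{k_1}\hat{\vef}^{k_1}(z).
\]
\end{prop}
\begin{proof}
The relevant values of $\tau'$ spread over distances of order $s$ in $d-1$ directions and of order $\sqrt s$ in $m-d$ directions. We rescale the sum accordingly.

\textit{Step 1: the sum as an integral.}
By Lemma \ref{lem:chains} and convexity, we can choose $\sigma\in K_\Gamma$ with $\sum_k\sigma_k=1$ whose support $J$ contains that of every element of $K_\Gamma$. Define
\[
F=\operatorname{span}K_\Gamma,\quad E=\Big\{y\in\R^m\ \Big|\ \sum_ky_k=0\Big\},\quad F_0=F\cap E,\quad F_1=E\cap F_0^\perp.
\]
Then $\dim F_0=d-1$, $\dim F_1=m-d$ and $F_1\cap F=\{0\}$. The elements of $F$ are supported in $J$ and are annihilated by $V$.

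Let $\Delta\subset E$ be a fundamental parallelepiped of the lattice $\Z^m\cap E$, and let $\omega$ be its volume. A space of dimension $0$ is given the unit mass. If $y\in\R^m$ has an integer sum, let $[y]$ be the unique point of $\Z^m$ such that $y-[y]\in\Delta$. For $\alpha\in F_0$ and $\beta\in F_1$, put
\[
\tau'_s=\big[(s-|\tau''|)\sigma+s\alpha+\sqrt s\,\beta\big].
\]
We agree that $\veW_{\Gamma,\tau}=\vez$ if a coordinate of $\tau$ is negative. A change of variables then gives the exact identity
\begin{equation}\label{eq:riemann}
s^{1+\frac{n-m-d}{2}}\upe^{\lambda s}\sum_{|\tau|=s}\veW_{\Gamma,\tau}=\frac1\omega\sum_{\tau''}\int_{F_0\times F_1}s^{n/2}\upe^{\lambda s}\veW_{\Gamma,(\tau'_s,\tau'')}\,\upd\alpha\,\upd\beta.
\end{equation}

\textit{Step 2: domination.}
Suppose that $\tau'_s\geq0$. Then $|\tau''|\leq s$ and $|\tau'_s|\leq s$, whence $|\alpha|\leq C$ by orthogonality of $\alpha$ and $\beta$.

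Hoffman's theorem \cite{Hoffman} bounds the distance to a nonempty polyhedron by a constant times the largest violation of its defining linear constraints. Here it gives $\dist(y,K_\Gamma)\leq C|Vy|$ for all $y\in[0,\infty)^m$. Since $F_1\cap F=\{0\}$,
\begin{equation}\label{eq:hoffman}
\frac{|V\tau'_s|}{\sqrt s}\geq c\,\frac{\dist(\tau'_s,F)}{\sqrt s}\geq c|\beta|-C.
\end{equation}
So the integrand of \eqref{eq:riemann} vanishes for $|\alpha|>C$ and, by Lemma \ref{lem:term}(i), it has norm at most $C\upe^{-c|\tau''|-c|\beta|}$.

\textit{Step 3: passing to the limit.}
Consider the affine functions $\sigma_k+\alpha_k$ for $k\in J$, and $\beta_k$ for $k\in\Gamma^\circ\setminus J$. Let $D\subset F_0\times F_1$ be the open set where all of them are positive. It contains $(0,\beta^\star)$, where $\beta^\star$ is the $F_1$-component of $\veo-m\sigma\in E$, because $\beta_k^\star=1$ for $k\notin J$. Hence $D$ has positive measure, and each of these functions is nonzero almost everywhere.

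If one of them is negative at $(\alpha,\beta)$, then $\tau'_s$ has a negative coordinate for large $s$, and the integrand vanishes. If $(\alpha,\beta)\in D$, then all coordinates of $\tau'_s$ tend to $+\infty$, $\tau'_s/s\to\sigma+\alpha$ and $V\tau'_s/\sqrt s\to V\beta$. By Lemma \ref{lem:term}(ii) and dominated convergence, \eqref{eq:riemann} tends to $\kappa_\Gamma\sum_{\tau''}\veX^\infty_{\tau''}$, where
\[
\kappa_\Gamma=\frac1\omega\int_D\mathfrak{g}_{\sigma+\alpha}(V\beta)\,\upd\alpha\,\upd\beta>0.
\]
This integral is finite, since $\alpha$ is bounded on $D$ and \eqref{eq:hoffman} gives $|V\beta|\geq c|\beta|-C$ there. Summing over $\tau''$ produces the operators $\caR_k$ of the inactive classes.
\end{proof}

\subsubsection{Conclusion}
Insert Proposition \ref{prop:chain} in \eqref{eq:expansion}. Since $R$ is arbitrary, the functions
\[
\vev_p(t,x)=p^{1+\frac{n-\nu}{2}}\upe^{\lambda_*(p+t)}\veu(p+t,x)
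\]
converge locally uniformly in $[0,1]\times\R^n$ to a limit $\veu_\infty$. Only the critical chains with $\nu(\Gamma)=\nu$ contribute to it, and their contributions are nonnegative.

By Lemma \ref{lem:chains}(ii), one of these chains is maximal for inclusion among all chains. Its first class is initial, so $\hat{\vef}^{k_1}(z)$ is nonnegative and nonzero. Its consecutive classes are joined by arrows, so each $\caM_{k_{j+1},k_j}(z)$ maps positive functions to nonnegative nonzero ones. As the operators $\caR_k$ are strongly positive, $\veu_\infty(0,\cdot)\not\equiv\vez$.

Comparing $\vev_p(1,\cdot)$ with $\vev_{p+1}(0,\cdot)$ shows that $\veu_\infty(1,\cdot)=\veu_\infty(0,\cdot)$. Extend $\veu_\infty$ periodically in time. Then $\vev_p\to\veu_\infty$ locally uniformly in $\R\times\R^n$. Since $\cbQ\vev_p=\lambda_*\vev_p$ for $t>-p$, interior Schauder estimates give $\veu_\infty\in\caE_{\lambda_*}$. This proves Theorem \ref{thm:asymptotics} with $\lambda_*$ in place of $\lambda_1$. \qed

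\subsection{Characterization of the eigenvalues: proof of Theorem \ref{thm:formula}}\label{sec:formula}
Let $\veu$ be as in Theorem \ref{thm:asymptotics}, with all components of $\vef$ nonzero.

\textit{Step 1: $\lambda_1\leq\lambda_*$.} Let $\vev$ be a positive $\lambda$-super-solution. Then $\vef\leq C\vev(0,\cdot)$, so \eqref{eq:comparison} gives $\veu(p,\cdot)\leq C\upe^{-\lambda p}\vev(0,\cdot)$. The asymptotics just proved force $\lambda\leq\lambda_*$.

\textit{Step 2: $\lambda_1\geq\lambda_*$.} Assume that $\lambda<\lambda_*$, or that $\lambda=\lambda_*$ and $n>\nu$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The series
\begin{equation}\label{eq:potential}
\vev(t,x)=\sum_{p\in\Z}\chi(t+p)\upe^{\lambda(t+p)}\veu(t+p,x)
\end{equation}
converges locally uniformly by the asymptotics, hence locally in $\caC^{1,2}$ by Schauder estimates. Its sum is positive and time periodic, and
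\[
(\cbQ-\lambda)\vev=\sum_{p\in\Z}\chi'(t+p)\upe^{\lambda(t+p)}\veu(t+p,x)
\]
is nonnegative and nonzero. Hence $\lambda_1=\lambda_*$, which also completes the proof of Theorem \ref{thm:asymptotics}. The bound $n+1$ follows from Lemma \ref{lem:chains}(i).

\textit{Step 3: the formula for $\lambda_1'$.} Let $\lambda=\max_{k\text{ initial}}\Lambda_k(0)$. If $k$ is initial, then $(\cbQ\vew)^k=\cbQ_k\vew^k$ for every $\vew$. So $\lambda_1'\geq\lambda$ by \eqref{eq:GM}.

Conversely, we build a positive periodic sub-solution $\vew$ by induction along $\prec$. Put $\vew^k=\vphi_{k,0}$ for initial $k$. Fix $a$ such that $a+\lambda\geq0$ and $a+\Lambda_h(0)>0$ for all $h$. If $h$ is not initial, then $\veg^h=\sum_{k\prec h}\veL_{h,k}\vew^k$ is nonnegative and nonzero, where $\veL_{h,k}$ are the blocks of $\veL$. Since $\upe^{-a}\caM_h(0)$ has spectral radius less than $1$, Duhamel's formula provides a positive periodic solution of $(\cbQ_h+a)\vew^h=\veg^h$. Then $(\cbQ\vew)^h=-a\vew^h\leq\lambda\vew^h$. Thus $\cbQ\vew\leq\lambda\vew$ and $\lambda_1'\leq\lambda$. \qed

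\subsection{Classification of the eigenfunctions: proof of Theorem \ref{thm:representation}}
We first determine when an eigenfunction of one block extends to the whole system.

\begin{lem}\label{lem:extension}
Let $\Lambda_k(z)=\lambda$ and $\vpsi_{z,p}=(\upe^\lambda\caM(z))^p\vphi_{k,z}(0,\cdot)$. This sequence is nondecreasing in $p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z\in Z_k(\lambda)$, then $\vPhi_{k,z}$ is well-defined, and $\vpsi_{z,p}\to a(z)\vPhi_{k,z}(0,\cdot)$, where $a(z)>0$ is determined by $a(z)\vPhi_{k,z}^k=\vphi_{k,z}$. On $Z_k(\lambda)$, the map $z\mapsto\vPhi_{k,z}$ is continuous and bounded for the uniform norm.
\item If $z\notin Z_k(\lambda)$, then some block of $\vpsi_{z,p}$ tends to $+\infty$ at every point.
\end{enumerate}
\end{lem}
\begin{proof}
The block $k$ of $\vpsi_{z,p}$ does not depend on $p$. So $\vpsi_{z,1}-\vpsi_{z,0}$ is nonnegative and is carried by the classes $h\succ k$. The same holds for all the increments
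\[
\vpsi_{z,p+1}-\vpsi_{z,p}=(\upe^\lambda\caM(z))^p(\vpsi_{z,1}-\vpsi_{z,0}).
\]

(i) The restriction of $\upe^\lambda\caM(z)$ to the classes $h\succ k$ is block triangular with spectral radius less than $1$. Hence the sequence converges. Its limit is continuous in $z$, and is the only fixed point of $\upe^\lambda\caM(z)$ that is carried by the classes $h\succeq k$ and equals $\vphi_{k,z}(0,\cdot)$ on $k$.

Fixed points of $\upe^\lambda\caM(z)$ are exactly the initial values of periodic solutions of $\upe_{-z}\cbQ(\upe_z\vPhi)=\lambda\vPhi$. The existence and uniqueness of $\vPhi_{k,z}$ follow, by simplicity of $\Lambda_k(z)$ and the positivity statement of Subsection \ref{sec:kernel}. Finally, the kernel of $\caM(z)$ is bounded uniformly for $z\in Z_k(\lambda)$. The $\mathcal{L}^1$ normalization therefore bounds $\vPhi_{k,z}(0,\cdot)$, and then $\vPhi_{k,z}$, uniformly.

(ii) Let $h\succ k$ satisfy $\Lambda_h(z)\leq\lambda$. The block $\vpsi_{z,N}^h$ is positive and $\vpsi_{z,0}^h=\vez$, so some increment has a nonzero block $\veg$ on $h$. The block $h$ of the increment $p$ steps later is at least $(\upe^\lambda\caM_h(z))^p\veg$. By Proposition \ref{prop:spectral}(i), this is bounded below by a positive constant for large $p$.
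\end{proof}

By Lemma \ref{lem:extension}(i) and Schauder estimates, \eqref{eq:representation} defines an element of $\caE_\lambda$ for all finite measures $\mu_k$. It remains to show that every $\veu\in\caE_\lambda$ has exactly one such representation.

\textit{Step 1: a single class.} We claim that every nonnegative, time periodic solution of $\cbQ_k\vev=\lambda\vev$ can be written
\begin{equation}\label{eq:choquet}
\vev=\int_{\{\Lambda_k=\lambda\}}\upe_z\vphi_{k,z}\,\upd\mu(z)
\end{equation}
for a unique finite nonnegative measure $\mu$.

The nonzero solutions are positive. By Proposition \ref{prop:harnack} and Schauder estimates, those whose first component satisfies $v_1(0,0)=1$ form a convex set that is compact and metrizable for locally uniform convergence. By Choquet's theorem \cite{Phelps}, each point of this set is the barycenter of a probability measure carried by its extreme points.

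Let $\vev$ be an extreme point, $\gamma\in\Z^n$ and $\vev_\gamma(t,x)=\vev(t,x+\gamma)$. Applying Proposition \ref{prop:harnack} to all integer translates of $\vev$ gives $\vev_\gamma\leq C_\gamma\vev$ in $\R\times\R^n$. So $\vev$ is the sum of the nonnegative solutions $\vev_\gamma/C_\gamma$ and $\vev-\vev_\gamma/C_\gamma$. By extremality, $\vev_\gamma$ is a positive multiple of $\vev$. Letting $\gamma$ range over the canonical basis, we find $z\in\R^n$ such that $\upe_{-z}\vev$ is periodic. By uniqueness of the periodic principal eigenpair, $\Lambda_k(z)=\lambda$ and $\vev=\upe_z\vphi_{k,z}$. The map $z\mapsto\upe_z\vphi_{k,z}$ is continuous and injective on the compact set $\{\Lambda_k=\lambda\}$, so \eqref{eq:choquet} follows.

For uniqueness, note that $v_1(0,\gamma)=\int\upe^{z\cdot\gamma}\upd\mu(z)$ for all $\gamma\in\Z^n$. These integrals determine $\mu$, by the Stone--Weierstrass theorem.

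\textit{Step 2: existence.} We argue by induction on the number of classes on which $\veu$ is not identically zero. Let $k$ be minimal among them. Then $\cbQ_k\veu^k=\lambda\veu^k$, so $\veu^k$ has the form \eqref{eq:choquet}. By \eqref{eq:comparison} and Tonelli's theorem,
\[
\veu(0,\cdot)\geq(\upe^\lambda\caU)^p\veu^k(0,\cdot)=\int\upe_z\vpsi_{z,p}\,\upd\mu(z)\quad\text{for all }p\in\N.
\]
Let $p\to\infty$. By Lemma \ref{lem:extension} and monotone convergence, $\mu$ is carried by $Z_k(\lambda)$, and the measure $\upd\mu_k=a\,\upd\mu$ satisfies
\[
\veu(0,\cdot)\geq\int_{Z_k(\lambda)}\upe_z\vPhi_{k,z}(0,\cdot)\,\upd\mu_k(z).
\]
Integration over $[0,1]^n$ shows that $\mu_k$ is finite. By \eqref{eq:comparison}, the inequality extends to all times. Therefore $\veu-\int\upe_z\vPhi_{k,z}\upd\mu_k$ belongs to $\caE_\lambda$. It vanishes on $k$ and on every class where $\veu$ vanishes, so the induction hypothesis applies to it.

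\textit{Step 3: uniqueness and positivity.} The block $k$ of \eqref{eq:representation} only involves the measures $\mu_h$ with $h\preceq k$. If those with $h\prec k$ are known, then so is $\int\upe_z\vphi_{k,z}\,a(z)^{-1}\upd\mu_k(z)$. Since $a^{-1}$ is positive and bounded, Step 1 determines $\mu_k$. Uniqueness follows by induction along $\prec$.

Finally, the function \eqref{eq:representation} is positive if and only if $\mu_k\neq0$ for every initial class $k$. \qed

\subsection{Super-solutions: proof of Corollary \ref{cor:full} and Theorem \ref{thm:attainment}}

\begin{proof}[Proof of Corollary \ref{cor:full}]
Here $Z_k(\lambda_1)=\{z_k^\star\}$ and $\nu=2$. So (1) and (2) follow from Theorems \ref{thm:representation} and \ref{thm:asymptotics}.

If $n\geq3$, then \eqref{eq:potential} with $\lambda=\lambda_1$ is a maximizer. It is not an eigenfunction, so it is not a multiple of the maximizer $\veu^\star$.

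Let $n\leq2$ and let $\vev$ be a positive $\lambda_1$-super-solution. Suppose that $(\cbQ-\lambda_1)\vev\not\equiv\vez$. This function then dominates a smooth, nonnegative, nonzero function with compact support in $(0,1)\times\R^n$. The maximum principle and Duhamel's formula give
\[
\vev(0,\cdot)=\vev(1,\cdot)\geq\upe^{\lambda_1}\caU\vev(0,\cdot)+\vef
\]
for a continuous, nonnegative, nonzero $\vef$ with compact support. By iteration, $\vev(0,\cdot)\geq\sum_p(\upe^{\lambda_1}\caU)^p\vef$. By (2), the terms of this series are of exact order $p^{-n/2}$, so it diverges. This contradiction shows that $\vev\in\caE_{\lambda_1}$, and (1) applies.
\end{proof}

We return to general operators. The next lemma is a form of the classical domination principle of potential theory.

\begin{lem}\label{lem:domination}
Assume that there is a positive $\lambda_1$-super-solution $\vev$. Let $\vef\geq\vez$ be continuous, compactly supported and carried by a single class $k$. If $n\geq3$ or $\max\Lambda_k>\lambda_1$, then $\sum_p(\upe^{\lambda_1}\caU)^p\vef$ converges at every point.
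\end{lem}
\begin{proof}
Let $\vew_q=\sum_{p<q}(\upe^{\lambda_1}\caU)^p\vef$. Its block $k$ is $\sum_{p<q}(\upe^{\lambda_1}\caU_k)^p\vef^k$. Since $\{k\}$ is a chain, $\max\Lambda_k\geq\lambda_1$. By Corollary \ref{cor:full}(2) for $\cbQ_k$, this block is bounded on the support of $\vef$, uniformly in $q$. Hence there is $C$ such that $(\vew_q)_i(x)\leq Cv_i(0,x)$ for all $q$ whenever $f_i(x)>0$.

If $f_i(x)=0$, then $(\vew_{q+1})_i(x)=\upe^{\lambda_1}(\caU\vew_q)_i(x)$. Since $\upe^{\lambda_1}\caU\vev(0,\cdot)\leq\vev(0,\cdot)$, induction on $q$ gives $\vew_q\leq C\vev(0,\cdot)$ everywhere, with the same $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attainment}]
\textit{Step 1: the case $n\geq3$.} If $n>\nu$, then \eqref{eq:potential} with $\lambda=\lambda_1$ is a maximizer. Conversely, suppose that a maximizer exists, and take $\vef$ and $\veu$ as in Theorem \ref{thm:asymptotics}. Lemma \ref{lem:domination}, applied to each block of $\vef$, shows that $\sum_p\upe^{\lambda_1p}\veu(p,\cdot)$ converges. Hence $\sum_{p\geq1}p^{(\nu-n)/2-1}<\infty$, that is, $n>\nu$.

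From now on, $n\leq2$. For an initial class $k$, let $\cbQ_{\succeq k}$ be the subsystem formed by the classes $h\succeq k$. Its only initial class is $k$. Its solutions and super-solutions, extended by zero, are solutions and super-solutions of $\cbQ$. By Theorem \ref{thm:formula}, $\lambda_1(\cbQ_{\succeq k})\geq\lambda_1$, with equality if and only if $\{h\ |\ h\succeq k\}$ contains a critical chain of $\cbQ$.

\textit{Step 2: necessity.} Let $\vev$ be a positive $\lambda_1$-super-solution and $\Gamma$ a critical chain. Choose an initial class $k\preceq\min\Gamma$. Then $\lambda_1(\cbQ_{\succeq k})=\lambda_1$, and the index of $\cbQ_{\succeq k}$ is at least $2\geq n$. By Theorem \ref{thm:asymptotics} for this subsystem, the series of Lemma \ref{lem:domination} diverges somewhere whenever $\vef$ is nonzero and carried by $k$. Therefore $\max\Lambda_k=\lambda_1$.

Lemma \ref{lem:chains}(ii), applied to $\Gamma\cup\{k\}$, gives $\Lambda_k(z_\Gamma)\geq\lambda_1$, so $z_\Gamma=z_k^\star$. By Corollary \ref{cor:full}(3) for $\cbQ_k$, we may normalize $\vev$ so that $\vev^k=\upe_{z_\Gamma}\vphi_{k,z_\Gamma}$. Then \eqref{eq:comparison} yields $\vev(0,\cdot)\geq\upe_{z_\Gamma}\vpsi_{z_\Gamma,p}$ for all $p$. By Lemma \ref{lem:extension}(ii), $\Lambda_h(z_\Gamma)>\lambda_1$ for all $h\succ k$. Since $\Gamma^\circ$ is not empty, $\Gamma^\circ=\{k\}$.

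\textit{Step 3: sufficiency.} It is enough to find, for each initial class $k$, a positive $\lambda_1$-super-solution of $\cbQ_{\succeq k}$, and to add up their extensions by zero. If $\lambda_1(\cbQ_{\succeq k})>\lambda_1$, one exists by definition.

Otherwise, $\{h\ |\ h\succeq k\}$ contains a critical chain $\Gamma$, and the hypothesis forces $\Gamma^\circ=\{k\}$. As $K_\Gamma\neq\{0\}$, we get $\nabla\Lambda_k(z_\Gamma)=0$. Hence $\max\Lambda_k=\lambda_1$ and the chain $\{k\}$ is critical. For each $h\succ k$, the chain $\{k,h\}$ is then critical with maximum point $z_k^\star$. By hypothesis $h$ is not active in it, so $\Lambda_h(z_k^\star)>\lambda_1$. Thus $z_k^\star\in Z_k(\lambda_1)$, and $\upe_{z_k^\star}\vPhi_{k,z_k^\star}$ is the required function.
\end{proof}

\subsection{Counter-examples and sharpness}
Consider constant vectors $q_i$ and the cascade
\[
(\cbQ\veu)_i=\partial_tu_i-\Delta u_i+q_i\cdot\nabla u_i-u_{i-1},\qquad1\leq i\leq N,\quad u_0=0.
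\]
Its classes are $1\prec\dots\prec N$, and $\Lambda_i(z)=q_i\cdot z-|z|^2$. Suppose that the origin lies in the convex hull of the $q_i$. Then $\min_i\Lambda_i(z)\leq-|z|^2$. So $\lambda_1=0$, the full chain $\Gamma$ is critical, $z_\Gamma=0$, all classes are active and $\nu=\nu(\Gamma)$. Below, $e$ is a unit vector.

\begin{rem}\label{rem:counter}
Take $N=2$ and $q_1=-q_2=2e$. Then $\lambda_1(\cbQ_1)=\lambda_1(\cbQ_2)=1$ but $\lambda_1=0$. This disproves the conjecture of \cite[Subsection 1.6]{GM}.

Here $\nu=3$, so \eqref{eq:maxmin} has a maximizer if and only if $n\geq4$. Since $Z_1(0)=\emptyset$, there is no positive eigenfunction for $\lambda_1$ in any dimension. The exponent of Theorem \ref{thm:asymptotics} can be checked on the fundamental matrix:
\[
G_{2,1}(t,0;0,0)=(4\pi t)^{-n/2}\int_0^t\upe^{-(2\tau-t)^2/t}\,\upd\tau\sim\frac{\sqrt\pi}{2}(4\pi)^{-n/2}\,t^{(1-n)/2}.
\]

Now add an uncoupled third equation with $\Lambda_3(z)=1-|z-2e|^2$. Then
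\[
\max_z\min_k\Lambda_k(z)<\lambda_1=0<1=\min_k\max_z\Lambda_k(z).
\]
Thus $\lambda_1$ can differ at the same time from both of these quantities, which are considered in \cite[Subsection 1.6]{GM} as possible extensions of \eqref{eq:GM}.
\end{rem}

\begin{rem}\label{rem:sharp}
Let $N=n+1$ and let the $q_i$ be the vertices of a simplex with the origin in its interior. For every proper subchain $\Gamma'$, there is $z$ such that $q_i\cdot z>0$ for all $i\in\Gamma'$, so $\lambda(\Gamma')>0$. Chains of $n+1$ classes are therefore needed in Theorem \ref{thm:formula}.

If instead $q_1=\dots=q_d=0$ and $q_{d+1}=\dots=q_N=e$ with $1\leq d\leq N$, then $\nu=N+d$. Hence every integer $\nu\geq2$ is the index of some operator, in every dimension $n$.
\end{rem}

\end{document}
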